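\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\begin{document}
\title{Global large solutions of the Navier-Stokes-Korteweg equations with constant viscosity and capillarity coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global strong solutions of the Navier-Stokes-Korteweg equations with constant coefficients are constructed for arbitrarily large initial data without vacuum, in one space dimension and, under spherical symmetry, outside a solid core in every dimension. The pressure need not be monotone. In two dimensions the core can be removed. This gives global radial weak solutions of finite energy in the plane and in a disc, which are strong and free of vacuum away from the center. The density is bounded from below by a minimum principle that holds only where the density is small. No Bresch-Desjardins entropy is used.
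\end{abstract}

\section{Introduction}\label{sec1}
We consider the equations of a viscous capillary fluid \cite{DS} in a domain $\Omega\subset\mathbb R^n$,
\begin{equation}\label{nsk}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho\vec u)=0,\\
\partial_t(\rho\vec u)+\dv(\rho\vec u\otimes\vec u)+\nabla P(\rho)
=\mu\Delta\vec u+(\mu+\lambda)\nabla\dv\vec u+\kappa\rho\nabla\Delta\rho .
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $\vec u$ the velocity and $P$ the pressure. The viscosity coefficients $\mu,\lambda$ and the capillarity coefficient $\kappa$ are constants.

If $n\ge2$, we take $\Omega=\{y: |y|\in I\}$ with $I=(a,b)$, $0<a<b\le\infty$, and look for solutions $\rho=\rho(r,t)$, $\vec u=u(r,t)y/r$, where $r=|y|$. If $n=1$, then $\Omega=I$ is any open interval, bounded or not, and $r=y$. Put $m=n-1$ and
$$
d=u_r+\frac mr u,\qquad \Delta g=g_{rr}+\frac mr g_r,\qquad \dot g=g_t+ug_r .
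$$
Terms with the factor $m$ are absent when $n=1$. A change of the units of density and time makes $2\mu+\lambda=\kappa=1$, and (\ref{nsk}) becomes
\begin{equation}\label{rad}
\dot\rho+\rho d=0,\qquad \rho\dot u+P_r=d_r+\rho(\Delta\rho)_r .
\end{equation}
The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u=\rho_r=0\ \text{ at the finite endpoints of } I .
\end{equation}
We fix a constant $\bar\rho>0$, which is the density at infinity when $I$ is unbounded.

The system (\ref{nsk}) is known to be locally well posed \cite{HL1,DD,Ko}, and globally so for small data \cite{HL2,DD}. For large data the obstacle is the vacuum, near which the stress $\nabla\rho\otimes\nabla\rho$ is not known to be compact. The results on weak solutions with constant coefficients therefore assume smallness or a bound on the density \cite{DD,Ha}. The large-data theory has been developed for coefficients that depend on the density in such a way that an entropy of Bresch-Desjardins type is dissipated. In one dimension, the capillary contribution to that dissipation is, for constant coefficients,
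$$
-\int\frac{\rho_y\rho_{yyy}}{\rho}\,dy=\int\Big(\frac{\rho_{yy}^2}{\rho}-\frac23\frac{\rho_y^4}{\rho^3}\Big)dy ,
$$
which takes both signs. To our knowledge, global existence for large data with constant coefficients has remained open even for $n=1$.

In this paper we solve this problem in one dimension, and for spherically symmetric flows with a solid core. For $n=2$ we also obtain global weak solutions in domains that contain the center.

The main difficulty is the lower bound of the density. We start from the way in which Chen and Zhang \cite[Proposition 2.2]{CZ} treat spherically symmetric flows without capillarity. They integrate the momentum equation in space, so that a function of $\rho$ plus a primitive of the momentum obeys an ordinary differential equation along each particle path. From this they deduce that $\rho$ stays above a power of the mass coordinate. In one dimension the device goes back to Kazhikhov and Shelukhin \cite{KS}.

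Capillarity adds the term $\rho\Delta\rho$ to that ordinary differential equation, and no estimate of this term is available in advance. We absorb it in a diffusion. Let $\xi_r=\rho u$ and
$$
\Theta=\xi+f(\rho),\qquad \rho f'(\rho)=q(\rho),\qquad q(1-q)=\rho^3 .
$$
The last equation has real roots only if $4\rho^3\le1$, and at higher densities the system is dispersive. With the larger root, however, $\Theta$ is a supersolution of a heat equation, up to integrable errors, on the set where $\rho$ is small. The energy controls $\xi$, so a very negative minimum of $\Theta$ lies in this set. Near the center of the plane $\xi$ may be unbounded, and there we obtain a lower bound by a power of the mass coordinate, as in \cite{CZ}. Effective velocities defined by a quadratic equation have been used before when the coefficients are related so that its roots are constants; see Burtea-Haspot \cite{BH}, and J\"ungel \cite{Ju} for the underlying change of velocity.

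For weak solutions with density-dependent coefficients, see Bresch-Desjardins-Lin \cite{BDL} and Antonelli-Spirito \cite{AS}. The closest one-dimensional results are those of Tsyganov \cite{Ts}, Germain-LeFloch \cite{GL}, Chen-Chai-Dong-Zhao \cite{CCDZ} and Burtea-Haspot \cite{BH}. For large strong solutions and for implosion in several dimensions with degenerate viscosity, see Gu-Huang-Lei \cite{GHL} and Huang-Gu \cite{HG}. The construction of symmetric weak solutions by shrinking a core is due to Hoff \cite{Ho}, for $\kappa=0$.

We write $\|\cdot\|$ for the norm of $L^2=L^2(I;r^mdr)$, and $H^k$ for the corresponding Sobolev spaces. The space $H^1_0$ consists of the $H^1$ functions that vanish at the finite endpoints. Our assumptions are the following.

(A1) $\mu>0$, $2\mu+\lambda>0$ and $\kappa>0$.

(A2) $P\in C^2(0,\infty)$, and $-C\le P(\rho)\le C(1+\rho)^\gamma$ for some $C,\gamma>0$.

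(A3) $\rho_0-\bar\rho\in H^2$, $\inf\rho_0>0$, and $\rho_0',u_0\in H^1_0$.

\begin{thm}[Existence]\label{T1}
Let $n\ge1$ and assume (A1)--(A3). Then (\ref{rad})--(\ref{ibc}) has a global solution such that, for every $T>0$,
\begin{gather*}
\rho-\bar\rho\in C([0,T];H^2)\cap L^2(0,T;H^3),\\
u\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad u_t\in L^2(0,T;L^2),\\
C^{-1}\le\rho\le C\quad\text{on } I\times[0,T].
\end{gather*}
The constant $C$ depends on the data only through $\inf\rho_0$ and $\|\rho_0-\bar\rho\|_{H^1}+\|u_0\|$.
\end{thm}

\begin{thm}[Continuous dependence and uniqueness]\label{T2}
Any two solutions $(\rho_i,u_i)$, $i=1,2$, with the properties listed in Theorem \ref{T1} satisfy
$$
\sup_{0\le t\le T}\big(\|\rho_1-\rho_2\|_{H^2}+\|u_1-u_2\|_{H^1}\big)\le C\big(\|\rho_{01}-\rho_{02}\|_{H^2}+\|u_{01}-u_{02}\|_{H^1}\big),
$$
where $C$ depends on $T$ and on the bounds of the two solutions. In particular, the solution is unique.
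\end{thm}

\begin{thm}[Large time behavior]\label{T3}
Suppose in addition that $I$ is bounded, $P>0$ and $P(0+)=0$. Then $C^{-1}\le\rho\le C$ for all $t\ge0$, and $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$. Every sequence $t_k\to\infty$ has a subsequence along which $\rho(t_k)$ converges in $C^1(\bar I)$ to a positive stationary solution.
\end{thm}

\begin{thm}[Flows containing the center]\label{T4}
Assume (A1) and (A2). Let $\Omega$ be $\mathbb R^2$ or a disc centered at the origin. Let $\rho_0=\rho_0(r)$ and $\vec u_0=u_0(r)y/r$ satisfy
$$
\rho_0-\bar\rho\in H^1(\Omega),\qquad \rho_0,\ \rho_0^{-1}\in L^\infty(\Omega),\qquad \vec u_0\in L^2(\Omega).
$$
Then there is a radial pair $(\rho,\vec u)$ which solves (\ref{nsk}) with these data in the sense of distributions in $\Omega\times[0,\infty)$. For every $T>0$,
\begin{gather*}
\rho-\bar\rho\in L^\infty(0,T;H^1(\Omega)),\quad \sqrt\rho\,\vec u\in L^\infty(0,T;L^2(\Omega)),\quad \vec u\in L^2(0,T;H^1_0(\Omega)),\\
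C^{-1}\min\{1,r^6\}\le\rho(r,t)\le C\log^{1/2}(e+r^{-1}),\qquad 0\le t\le T .
\end{gather*}
For every $\delta>0$, the pair has the regularity of Theorem \ref{T1} on $\{r>\delta,\ \delta\le t\le T\}$. In the disc, $u=\rho_r=0$ on the boundary for $t>0$.
\end{thm}

\begin{rem}
No smallness of the data and no relation between $\mu,\lambda,\kappa$ are required. Assumption (A2) covers $P=\rho^\gamma$ for every $\gamma\ge1$, as well as the non-monotone polynomial laws used to model liquid-vapor transitions.
\end{rem}

\begin{rem}
Theorem \ref{T4} excludes a vacuum disc around the center. It does not assert smoothness at the center or uniqueness. We do not settle these two questions, nor the problem with center for $n\ge3$.
\end{rem}

Section \ref{sec2} contains the energy estimate, the bounds of the density and the higher order estimates. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively. Two lemmas stated in Section \ref{sec2} are proved in the Appendix. The letters $c,C$ stand for positive constants which may change from line to line.

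\section{Some \textit{a priori} estimates}\label{sec2}
Throughout this section $(\rho,u)$ is a solution on $[0,T']$, $T'\le T$, with the properties listed in Theorem \ref{T1}. The rescaling $(\rho,u)\mapsto(\rho,\ell u)(\ell r,\ell^2t)$ only multiplies $P$ by $\ell^2$, so we may suppose that $I$ has length at least $4$. We treat two cases together.

\emph{Case I.} The interval $I$ is fixed, and constants may depend on it.

\emph{Case II.} $n=2$, $0<a\le1$ and $4\le b\le\infty$. Constants must not depend on $a$.

Let
$$
H(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\,ds,\qquad \beta(\rho)=\frac{(\rho-\bar\rho)^2}{\rho+\bar\rho}.
$$
Constants may depend on $T$, on a positive lower bound $\underline\rho_0$ of $\rho_0$, and on an upper bound of $\int_I(\rho_0u_0^2+(\rho_0')^2+|H(\rho_0)|+\beta(\rho_0))r^mdr$. They do not depend on $T'$. Since $u$ vanishes at the endpoints,
$$
\D(t):=\|d\|^2=\int_I\Big(u_r^2+m\frac{u^2}{r^2}\Big)r^mdr .
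$$

\begin{prop}\label{energy}
For $0\le t\le T'$,
\begin{gather}
\int_I\big(\rho u^2+\rho_r^2+\beta(\rho)\big)r^mdr+\int_0^t\D\,ds\le C,\label{en}\\
\|u\|^2+\|u\|_{L^\infty}^2\le C(1+\D).\label{uinf}
\end{gather}
Moreover $\rho\le C$ in Case I, and $\rho\le C\Lambda^{1/2}$ in Case II, where $\Lambda=\log(e+r^{-1})$.
\end{prop}

\begin{proof}
Multiplying the momentum equation by $ur^m$ and using (\ref{ibc}), we get
\begin{equation}\label{enid}
\frac{d}{dt}\int_I\Big(\frac12\rho u^2+\frac12\rho_r^2+H(\rho)\Big)r^mdr+\D=0 .
\end{equation}
By (A2), $H+C_0\beta\ge\beta$ for some $C_0$. Also
$$
\frac d{dt}\int_I\beta\,r^mdr=-\int_I(\rho\beta'-\beta)\,d\;r^mdr,\qquad
\rho\beta'-\beta=\frac{\bar\rho(\rho-\bar\rho)(3\rho+\bar\rho)}{(\rho+\bar\rho)^2},
$$
and $(\rho\beta'-\beta)^2\le9\bar\rho\beta$. Adding $C_0$ times this identity to (\ref{enid}) and applying Gronwall's inequality gives (\ref{en}).

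Every unit subinterval of $I$ (of $(1,b)$ in Case II) contains a point where $\beta(\rho)\le C$. Thus $\rho\le C$ on it, by the bound on $\rho_r$. In Case II and for $r<1$, we have $|\rho(r)-\rho(1)|\le\|\rho_r\|\,|\log r|^{1/2}$.

By (\ref{en}), the set $\{\rho<\bar\rho/2\}$ has $r^mdr$-measure at most $C$. Hence $\|u\|^2\le C+C\|u\|_{L^\infty}^2$. If $n\ge2$, then $u^2\le2\int_I|uu_r|dr\le a^{1-m}\D$, and the factor $a^{1-m}$ equals $1$ in Case II. If $n=1$, then $\|u\|^2_{L^\infty}\le2\|u\|\|u_r\|\le C(1+\|u\|_{L^\infty})\D^{1/2}$. This proves (\ref{uinf}).
\end{proof}

We now integrate the momentum equation in space. It can be written as
\begin{gather*}
(\rho u)_t+\Sigma_r=-F,\\
\Sigma=\rho u^2+P-d-\rho\Delta\rho+\frac12\rho_r^2,\qquad F=\frac mr(\rho u^2+\rho_r^2)\ge0 .
\end{gather*}
Given a bounded function $\theta\ge0$ with bounded support and $\int_I\theta\,ds=1$, put
\begin{equation}\label{xi}
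\xi(r,t)=\int_I\theta(s)\int_s^r\rho u\,dr'ds,\qquad
R(r,t)=\int_I\theta(s)\Big(\Sigma(s,t)-\int_s^rF\,dr'\Big)ds .
\end{equation}
Then $\xi_r=\rho u$ and $\xi_t=-\Sigma+R$, so that
\begin{equation}\label{xidot}
\dot\xi=d+\rho\Delta\rho-\frac12\rho_r^2-P+R .
\end{equation}
For $0<\rho\le\frac12$ define
$$
q=\frac{1+\sqrt{1-4\rho^3}}2,\qquad D=\frac{\rho^2}q,\qquad f(\rho)=\log\rho-\int_0^\rho\frac{1-q(s)}s\,ds .
$$
On this interval $q(1-q)=\rho^3$, $q'<0$, and
\begin{equation}\label{fb}
0<D\le2\rho^2,\qquad \log\rho-1\le f(\rho)\le\log\rho .
\end{equation}
We extend $f$ to a smooth increasing function on $(0,\infty)$ and set $\Theta=\xi+f(\rho)$.

\begin{lem}\label{super}
For almost every $t$, at every point where $\rho\le\frac12$,
\begin{equation}\label{key}
\dot\Theta-D\Delta\Theta\ge\frac14\rho_r^2-u^2-P+R .
\end{equation}
\end{lem}

\begin{proof}
For almost every $t$ we have $\rho\in C^2$ and $u\in C^1$ in $r$, so all the terms are continuous in $r$. Since $\rho f'=q$, the continuity equation gives $\dot f=-qd$. Further,
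$$
\Delta\Theta=\rho d+u\rho_r+f'\Delta\rho+f''\rho_r^2,
$$
$$
D\rho=1-q,\qquad Df'=\rho,\qquad Df''=\frac{\rho q'}q-1 .
$$
When we combine these relations with (\ref{xidot}), the terms in $d$ and in $\Delta\rho$ cancel, and
$$
\dot\Theta-D\Delta\Theta=\Big(\frac12-\frac{\rho q'}q\Big)\rho_r^2-Du\rho_r-P+R .
$$
Now use $q'<0$, $D\le1$ and Young's inequality.
\end{proof}

The next proposition is the central estimate of the paper.

\begin{prop}\label{lower}
On $I\times[0,T']$ we have $\rho\ge c$ in Case I, and
\begin{equation}\label{low2}
\rho\ge c\min\{1,r^2-a^2\}^3
\end{equation}
in Case II.
\end{prop}

\begin{proof}
\emph{Step 1. Choice of $\theta$.} Let $J\subset I$ be an open interval of length one with midpoint $r_0$, and in Case II let $J\subset(2,b)$. Every point of $I$ is within distance $3$ of such an $r_0$. Let $\theta\in C_c^\infty(J)$ be a translate of a fixed bump function. The constants below do not depend on $J$.

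On $J$ we have $\rho\le C$. By (\ref{en}),
$$
-\int\theta\rho\Delta\rho\,ds=\int(\theta\rho)_r\rho_r\,ds-m\int\frac{\theta\rho\rho_r}s\,ds\ge-C,\qquad
\Big|\int\theta d\,ds\Big|\le C\D^{1/2}.
$$
Since $F\ge0$, for $s\in J$ and every $r\in I$ we have $\int_s^rF\le\int_s^bF\le C$ (this term is absent if $n=1$). As $P\ge-C$, it follows that
\begin{equation}\label{Rb}
R\ge-C(1+\D)\quad\text{on } I .
\end{equation}

\emph{Step 2. The barrier.} Let $\phi=\sqrt{1+(r-r_0)^2}$. Then $|\phi'|\le1$. Also $\Delta\phi\le C$, because $\phi'\le0$ for $r\le r_0$. In Case I put $B=\phi$. By (\ref{en}) and the Cauchy-Schwarz inequality, $|\xi|\le C\phi^{1/2}$.

In Case II we use the mass coordinate
$$
x(r,t)=\int_a^r\rho(s,t)\,s\,ds,\qquad \dot x=0 .
$$
Fix a nonincreasing $L\in C^2(0,\infty)$ such that $L(x)+\log x$ is constant near $0$ and $L(x)=0$ for $x\ge\underline\rho_0$. Put
$$
B=\phi+\frac23L(x).
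$$
If $b<\infty$, the total mass exceeds $\underline\rho_0$, so $L(x)=0$ near $r=b$. The inequality $\bar\rho/2\le\rho+3\beta(\rho)$ and (\ref{en}) give $r^2\le C(1+x)$. Hence $r\le C$ wherever $L(x)\ne0$.

For $r\le1$, Proposition \ref{energy} gives $x\le Cr$ and
$$
\int_r^1\rho|u|\,ds\le\Big(\int_r^1\rho u^2s\,ds\Big)^{1/2}\Big(\int_r^1\frac\rho s\,ds\Big)^{1/2}\le C\Lambda^{3/4}.
$$
Therefore $\Lambda\le L(x)+C$ and $|\xi|\le C\phi^{1/2}+C\Lambda^{3/4}$ on $I$. In both cases we conclude that there is a constant $K$ with
\begin{equation}\label{xiB}
|\xi|\le\frac18B+K .
\end{equation}

\emph{Step 3. The minimum principle.} Let $W=\Theta+B$ and $W_*(t)=\min_rW(r,t)$. The function $W$ tends to $+\infty$, uniformly on $[0,T']$, at the infinite endpoints of $I$, and also at $r=a$ in Case II. So the minimum is attained in a fixed compact subset $I'$ of $\bar I$. At each remaining endpoint $\Theta_r=\rho u+f'\rho_r=0$, while $B_r=\phi'$ is negative at a left endpoint and positive at a right endpoint. Thus every minimum point is interior.

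We have $W\in H^1(0,T';C(I'))$. Hence $W_*$ is absolutely continuous, and for almost every $t$ we have $W_*'(t)=W_t(r_*,t)$ at any minimum point $r_*$.

Take such a time with $W_*(t)\le-K-2$. By (\ref{xiB}), $f(\rho)\le-2-\frac78B$ at $r_*$. Since $f(\frac12)>-2$, we find from (\ref{fb}) that
\begin{equation}\label{small}
\rho<\frac12,\qquad \rho\le e^{-7B/8}\qquad\text{at } r_* .
\end{equation}
In particular, Lemma \ref{super} applies at $r_*$, and $P\le C$ there.

We claim that $D\Delta B\le C+C|\rho_r|$ at $r_*$. This is clear unless we are in Case II and $x<\underline\rho_0$. In that case (\ref{small}) gives $\rho\le Cx^{7/12}$, and so $\rho^2\le Cx$. Using $r\le C$, $-C/x\le L'\le0$ and $|L''|\le C/x^2$, we obtain
$$
D\Delta[L(x)]=D\big(L''\rho^2r^2+L'(2\rho+r\rho_r)\big)\le C\frac{\rho^4}{x^2}+C\frac{\rho^2}x|\rho_r|\le C+C|\rho_r| .
$$
This proves the claim.

At $r_*$ we have $W_r=0$ and $\Delta W=W_{rr}\ge0$. Hence $W_t=\dot\Theta+u\phi'$ and $\Delta\Theta\ge-\Delta B$. From (\ref{key}), (\ref{Rb}) and (\ref{uinf}),
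$$
W_*'\ge\frac14\rho_r^2-C|\rho_r|-u^2-|u|-C(1+\D)\ge-C(1+\D).
$$
This holds for almost every $t$ at which $W_*\le-K-2$. Since $W_*(0)\ge f(\underline\rho_0)-K$, it follows from (\ref{en}) that $W_*\ge-C$ on $[0,T']$.

\emph{Step 4. Conclusion.} By (\ref{xiB}), $f(\rho)\ge-C-\frac98B$. Given $r\in I$, we choose $J$ with $|r-r_0|\le3$ and use (\ref{fb}). This yields $\rho\ge c$ in Case I, and
$$
\rho\ge c\min\{1,x\}^{3/4}
$$
in Case II. Since $x_r=\rho r$, we then have $(x^{1/4})_r\ge cr$ as long as $x\le1$. Thus $\min\{1,x\}\ge c\min\{1,r^2-a^2\}^4$, and (\ref{low2}) follows.
\end{proof}

For the higher order estimates we put $U=(w,v)=(\rho_r,\rho u)$. This vector vanishes at the finite endpoints. The equations (\ref{rad}) imply
\begin{equation}\label{sys}
\rho_t=-v_r-\frac mrv,\qquad U_t=A(\rho)U_{rr}+G,\qquad
A(\rho)=\begin{pmatrix}0&-1\\ \rho&\rho^{-1}\end{pmatrix},
\end{equation}
where $G=(G^1,G^2)$, $G^1=-m(v/r)_r$, and
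\begin{align*}
G^2={}&m\rho\Big(\frac wr\Big)_r+\frac m\rho\Big(\frac vr\Big)_r-\frac{mvw}{\rho^2r}-\frac{2wv_r+vw_r}{\rho^2}+\frac{2vw^2}{\rho^3}\\
&-\frac{2vv_r}\rho+\frac{v^2w}{\rho^2}-\frac{mv^2}{\rho r}-P'(\rho)w .
\end{align*}
Wherever $\rho$, $\rho^{-1}$ and $m/r$ are bounded,
\begin{equation}\label{Gb}
|G|\le C(1+|U|)|U_r|+C(|U|+|U|^3),\qquad |\rho_t|\le C(|U|+|U_r|).
\end{equation}
The system is parabolic at every positive density. Indeed,
\begin{equation}\label{S}
S=\begin{pmatrix}\rho+\frac1{2\rho^2}&\frac1{2\rho}\\[2pt] \frac1{2\rho}&1\end{pmatrix}
\quad\text{satisfies}\quad
SA=\begin{pmatrix}\frac12&-\rho\\[2pt] \rho&\frac1{2\rho}\end{pmatrix}.
\end{equation}
The matrix $S$ is symmetric and positive definite, and so is the symmetric part of $SA$. The following two lemmas are proved in the Appendix.

\begin{lem}\label{lin}
Let $\chi\ge0$ be a $C^1$ function on $I$ with $\chi+|\chi'|\le Cr^{m/2}$. Let $\rho$ be any function with $c\le\rho\le C$ on the support of $\chi$, $\rho_r\in L^\infty$ and $\rho_t\in L^2(0,T';L^\infty)$. Suppose that $V\in L^2(0,T';H^2\cap H_0^1)\cap H^1(0,T';L^2)$ solves $V_t=A(\rho)V_{rr}+Z$. Put
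$$
E_j=\int_I\chi^2\,S(\rho)\partial_r^jV\cdot\partial_r^jV\,dr,\qquad
\omega=(\chi')^2+\chi^2(\rho_r^2+|\rho_t|).
$$
Then
\begin{align}
E_0'+c\int_I\chi^2|V_r|^2dr&\le C\int_I\big(\omega|V|^2+\chi^2|V||Z|\big)dr,\label{E0}\\
E_1'+c\int_I\chi^2|V_{rr}|^2dr&\le C\int_I\big(\omega|V_r|^2+\chi^2|Z|^2\big)dr.\label{E1}
\end{align}
The same inequalities hold with $A$ replaced by $\tau A+(1-\tau)\mathrm{Id}$, uniformly in $0\le\tau\le1$.
\end{lem}

\begin{lem}\label{high}
In Case I let $I_\delta=I$. In Case II let $I_\delta=(8\delta,b)$, where $2a\le\delta\le\frac18$, and allow the constants to depend on $\delta$. Then
\begin{equation}\label{h1}
\int_0^{T'}\|U\|^2_{H^1(I_\delta)}dt+\sup_{t\le T'}t\|U\|^2_{H^1(I_\delta)}+\int_0^{T'}t\big(\|U\|^2_{H^2(I_\delta)}+\|U_t\|^2_{L^2(I_\delta)}\big)dt\le C .
\end{equation}
In Case I the factors $t$ can be omitted if $C$ is allowed to depend on $\|U(0)\|_{H^1}$.
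\end{lem}

\section{The proof of Theorem \ref{thm:dummy}}\label{sec3}
\makeatletter\def\@currentlabel{\ref{T1}}\makeatother\label{thm:dummy}
We first construct a local solution. Let $X_\tau=C([0,\tau];H^1_0)\cap L^2(0,\tau;H^2)$ for $\tau\le1$, and let $U_0=(\rho_0',\rho_0u_0)$. Consider the linear problem
\begin{equation}\label{linp}
U_t=A(\rho_0)U_{rr}+Z,\qquad U(0)=U_0 .
\end{equation}
Lemma \ref{lin} with $\chi=r^{m/2}$ gives
$$
\|U\|_{X_\tau}+\|U_t\|_{L^2(0,\tau;L^2)}\le C_1\big(\|U_0\|_{H^1}+\|Z\|_{L^2(0,\tau;L^2)}\big),
$$
where $C_1$ depends only on $\inf\rho_0$, $\sup\rho_0$ and $\|U_0\|_{H^1}$. This estimate is uniform along the segment that joins $A(\rho_0)$ to the identity. By the method of continuity, starting from the heat equation, (\ref{linp}) has a unique solution.

Let $M=2C_1\|U_0\|_{H^1}+1$. For $\tilde U=(\tilde w,\tilde v)$ in the ball of radius $M$ in $X_\tau$, put
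$$
\tilde\rho=\rho_0-\int_0^t\Big(\tilde v_r+\frac mr\tilde v\Big)ds,\qquad
Z=\big(A(\tilde\rho)-A(\rho_0)\big)\tilde U_{rr}+G(\tilde\rho,\tilde U),
$$
and let $U$ solve (\ref{linp}). Since $H^1\subset L^\infty$, the map $\tilde U\mapsto\tilde\rho-\rho_0$ is linear from $X_\tau$ to $L^\infty(I\times(0,\tau))$, with norm at most $C\sqrt\tau$. So $\tilde\rho\ge\frac12\inf\rho_0$ for small $\tau$.

The function $G$ is a polynomial in $(U,U_r)$ without constant term, it is affine in $U_r$, and its coefficients are $C^1$ in $\rho$. Hence both the norm and the Lipschitz constant of $\tilde U\mapsto Z\in L^2(0,\tau;L^2)$ are at most $C(M)\sqrt\tau$. For small $\tau$ the map $\tilde U\mapsto U$ is therefore a contraction of the ball.

At the fixed point $w_t=\partial_r\rho_t$, so $w=\rho_r$. Thus $(\rho,v/\rho)$ solves (\ref{rad})--(\ref{ibc}) and has the stated regularity. The time $\tau$ depends only on $\inf\rho_0$, $\sup\rho_0$ and $\|U_0\|_{H^1}$.

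By Propositions \ref{energy} and \ref{lower} and Lemma \ref{high}, the quantities $\sup\rho$, $\sup\rho^{-1}$ and $\|U\|_{H^1}$ remain bounded on bounded time intervals, as long as the solution exists. The local construction can thus be repeated with a uniform time step up to any time $T$. The dependence of $C$ on the data is that of Propositions \ref{energy} and \ref{lower}. \qed

\section{Continuous dependence}\label{sec4}
Let $U_i$ correspond to $(\rho_i,u_i)$, and put
$$
\varrho=\rho_1-\rho_2,\qquad V=U_1-U_2,\qquad Y=\|\varrho\|+\|V\|_{H^1}.
$$
The first component of $V$ is $\varrho_r$, so $\|\varrho\|_{L^\infty}\le CY$. By (\ref{sys}), $\|\varrho_t\|\le CY$ and $V_t=A(\rho_1)V_{rr}+Z$, where
$$
Z=\big(A(\rho_1)-A(\rho_2)\big)\partial_r^2U_2+G(\rho_1,U_1)-G(\rho_2,U_2).
$$
Since $U_1,U_2$ are bounded in $H^1$, we have $\|Z\|\le C(1+\|U_2\|_{H^2})Y$. Also $\partial_r\rho_1$ is bounded and $\|\partial_t\rho_1\|_{L^\infty}\le C\|U_1\|_{H^2}$.

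Apply Lemma \ref{lin} with $\chi=r^{m/2}$. The quantity $\mathcal Y=\|\varrho\|^2+E_0+E_1$ is comparable to $Y^2$ and satisfies
$$
\mathcal Y'\le C\big(1+\|U_1\|_{H^2}^2+\|U_2\|_{H^2}^2\big)\mathcal Y .
$$
The coefficient is integrable on $(0,T)$, and $Y$ is comparable to $\|\rho_1-\rho_2\|_{H^2}+\|u_1-u_2\|_{H^1}$. Theorem \ref{T2} follows from Gronwall's inequality. \qed

\section{Large time behavior}\label{sec5}
Here $I$ is bounded and all constants are independent of time. Mass is conserved and $H\ge-C(1+\rho)$. Hence (\ref{enid}) gives (\ref{en}) for all $t\ge0$. In particular
$$
\rho\le C,\qquad \|u\|_{L^\infty}^2\le C\D,\qquad \int_0^\infty\D\,dt<\infty .
$$

In (\ref{xi}) we now take $\theta=r^m/\int_Ir^mdr$. Then $|\xi|\le K$ for some $K$. The boundary conditions give $\int\theta d=0$ and $-\int\theta\rho\Delta\rho=\int\theta\rho_r^2$. For $n\ge2$ we have $\int_a^{r'}\theta\,ds\le r'\theta(r')/n$, so
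$$
\int_I\theta(s)\int_s^rF\,dr'ds\le\int_IF(r')\int_a^{r'}\theta\,ds\,dr'\le\frac mn\int_I\theta(\rho u^2+\rho_r^2)\,dr'.
$$
Consequently $R\ge\int_I\theta P(\rho)\,dr$. Since $\rho\le C$, the set on which $\rho$ exceeds half of its mean value has measure at least $c$. As $P>0$, this gives $R\ge c_0>0$.

Choose $\rho_1\in(0,\frac12)$ such that $P\le c_0$ on $(0,\rho_1]$, and let $\Theta_*(t)=\min_{\bar I}\Theta$. At a minimum point $\Theta_r=0$ and $\Theta_{rr}\ge0$. This is also true at an endpoint, since $\Theta_r$ vanishes there. If $\Theta_*\le f(\rho_1)-K$, then $\rho\le\rho_1$ at that point, and (\ref{key}) gives $\Theta_*'\ge-C\D$ for almost every such $t$. Hence $\Theta_*\ge-C$ and $\rho\ge c$ for all $t\ge0$.

The proof of Lemma \ref{high} uses only (\ref{en}) and the two bounds of $\rho$. Applying it on the intervals $[t-1,t+1]$, we get
$$
\|U(t)\|_{H^1}^2+\int_t^{t+1}\big(\|U\|_{H^2}^2+\|U_t\|^2\big)ds\le C,\qquad t\ge1 .
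$$
So $\|v(t)\|^2$ is uniformly continuous and integrable on $(1,\infty)$, and it tends to zero. By interpolation, $\|u(t)\|_{L^\infty}\to0$.

Given $t_k\to\infty$, the functions $\rho(\cdot,t_k+\cdot)$ converge along a subsequence in $C([0,1];C^1(\bar I))$, and weakly in $L^2(0,1;H^3)$. The limit $\rho_\infty$ is positive, and it is independent of time because $v\to0$. Passing to the limit in the momentum equation gives $P(\rho_\infty)_r=\rho_\infty(\Delta\rho_\infty)_r$, and $\rho_\infty'=0$ at the endpoints. This proves Theorem \ref{T3}. \qed

\section{Flows containing the center}\label{sec6}
Let $b$ be the radius of $\Omega$. After rescaling, $4\le b\le\infty$. For $0<a\le1$ choose data $(\rho_0^a,u_0^a)$ on $(a,b)$ which satisfy (A3), with $\rho_0^a$ bounded above and below independently of $a$, and
$$
\|\rho_0^a-\rho_0\|_{H^1(a,b)}+\|u_0^a-u_0\|_{L^2(a,b)}\le a .
$$
Let $(\rho^a,u^a)$ be the solution given by Theorem \ref{T1}, extended to $r<a$ by $(\rho^a(a,t),0)$. All the estimates of Case II hold uniformly in $a$.

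\emph{The limit away from the center.} Let $I'$ be a compact subinterval of $(0,b]$, or of $(0,\infty)$ if $b=\infty$. On $I'$ the functions $\rho^a$ are bounded above and below for small $a$. They are bounded in $L^\infty(0,T;H^1(I'))$, and $\rho^a_t$ is bounded in $L^\infty(0,T;H^{-1}(I'))$.

By (\ref{en}) and Lemma \ref{high}, $U^a$ is bounded in $L^\infty(0,T;L^2(I'))\cap L^2(0,T;H^1(I'))$. Writing $AU_{rr}=(AU_r)_r-A'(\rho)wU_r$ and using (\ref{Gb}), we see that $U^a_t$ is bounded in $L^1(0,T;H^{-1}(I'))$.

The Aubin-Lions-Simon lemma \cite{Si} gives a sequence $a\to0$ along which, for all $I'$ and $T$,
$$
\rho^a\to\rho\ \text{ uniformly on } I'\times[0,T],\qquad U^a\to(\rho_r,\rho u)\ \text{ in } L^2(I'\times(0,T)).
$$
Moreover $\vec u^a\rightharpoonup\vec u$ in $L^2(0,T;H_0^1(\Omega))$, by (\ref{en}) and (\ref{uinf}). The bounds and the regularity in Theorem \ref{T4} follow from Propositions \ref{energy} and \ref{lower} and Lemma \ref{high}. The boundary conditions in the disc pass to the limit in the same way.

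For a radial field $\Delta\vec u=\nabla\dv\vec u$. The weak form of (\ref{nsk}) is therefore
\begin{gather}
\iint(\rho\varphi_t+\rho\vec u\cdot\nabla\varphi)+\int\rho_0\varphi(\cdot,0)=0,\label{w1}\\
\begin{split}
\iint\Big(&\rho\vec u\cdot\Phi_t+(\rho\vec u\otimes\vec u+\nabla\rho\otimes\nabla\rho):\nabla\Phi
+\big(P-\dv\vec u+\tfrac12|\nabla\rho|^2\big)\dv\Phi\\
&+\rho\nabla\rho\cdot\nabla\dv\Phi\Big)+\int\rho_0\vec u_0\cdot\Phi(\cdot,0)=0,
\end{split}\label{w2}
\end{gather}
for scalar $\varphi$ and vector $\Phi$ in $C_c^\infty(\Omega\times[0,\infty))$. The convergences above give these identities for test functions that vanish near $y=0$.

\emph{Extension across the center.} Let $\eta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\eta_\delta=\eta(\log r/\log\delta)$ for small $\delta$. This function vanishes for $r\le\delta^2$, equals $1$ for $r\ge\delta$, and satisfies $|\nabla^k\eta_\delta|\le Cr^{-k}|\log\delta|^{-1}$ for $k=1,2$.

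Use $\varphi\eta_\delta$ in (\ref{w1}). Since $\rho\le C\Lambda^{1/2}$,
$$
\int_\Omega\rho|\vec u||\nabla\eta_\delta|\,dy\le\frac{C}{|\log\delta|}\Big(\int_{\delta^2}^\delta\frac\rho r\,dr\Big)^{1/2}\le C|\log\delta|^{-1/4}.
$$
Letting $\delta\to0$ gives (\ref{w1}) for every $\varphi$.

By symmetry, the left side of (\ref{w2}) does not change when $\Phi$ is averaged over rotations. So we may assume $\Phi(0,t)=0$, and then $|\Phi|+|\Phi_t|\le Cr$. The field $(1-\eta_\delta)\Phi$ is supported in $\{r\le\delta\}$ and has bounded first derivatives. Its second space derivatives are bounded by $C+C(r|\log\delta|)^{-1}\mathbf 1_{\{r\ge\delta^2\}}$.

The functions $\rho\vec u$, $\rho|\vec u|^2$, $|\nabla\rho|^2$, $P$, $\dv\vec u$ and $\rho\nabla\rho$ are locally integrable. Hence the contribution of $(1-\eta_\delta)\Phi$ to (\ref{w2}) tends to zero, except possibly for the term
$$
\int_0^T\!\!\int_{\delta^2<r<\delta}\frac{\rho|\nabla\rho|}{r|\log\delta|}\,dy\,dt\le C\int_0^T\|\nabla\rho\|_{L^2(\{r<\delta\})}\,dt .
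$$
Here we used $\int_{\delta^2}^\delta\rho^2r^{-1}dr\le C|\log\delta|^2$. The right side also tends to zero, by dominated convergence. Thus (\ref{w2}) holds for every $\Phi$, and Theorem \ref{T4} is proved. \qed

\section{Appendix}\label{sec7}
\subsection{Proof of Lemma \ref{lin}}
Since $V$ and $V_t$ vanish at the finite endpoints, integration by parts gives
\begin{align*}
E_0'&=\int\chi^2S_tV\cdot V-2\int\chi^2V_r\cdot SAV_r-2\int V\cdot(\chi^2SA)_rV_r+2\int\chi^2SV\cdot Z,\\
E_1'&=\int\chi^2S_tV_r\cdot V_r-2\int\big(\chi^2SV_{rr}+(\chi^2S)_rV_r\big)\cdot(AV_{rr}+Z).
\end{align*}
For $V$ in the stated class these identities follow by approximation. By (\ref{S}), $\zeta\cdot SA\zeta\ge c|\zeta|^2$ for all $\zeta\in\mathbb R^2$ on the support of $\chi$. Moreover
$$
|S_t|\le C|\rho_t|,\qquad |(\chi^2S)_r|+|(\chi^2SA)_r|\le C\chi(|\chi'|+\chi|\rho_r|).
$$
Young's inequality gives (\ref{E0}) and (\ref{E1}). The matrix $\tau SA+(1-\tau)S$ has the same positivity, which proves the last statement. \qed

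\subsection{Proof of Lemma \ref{high}}
In Case I let $\chi_0=\chi_1=\chi_2=r^{m/2}$. In Case II let $\chi_j=\zeta_jr^{1/2}$, where $\zeta_j$ is a smooth cut-off equal to $0$ for $r\le2^j\delta$ and to $1$ for $r\ge2^{j+1}\delta$. In both cases, for $j=0,1$,
$$
\chi_{j+1}+|\chi_{j+1}'|\le C\chi_j,\qquad \chi_j\ge c\ \text{ on the support of }\chi_{j+1}.
$$
By Propositions \ref{energy} and \ref{lower}, $c\le\rho\le C$ on the support of $\chi_0$, so (\ref{Gb}) holds there. Write $|\cdot|_p$ for the norm of $L^p(I;dr)$. Then $|\chi_0U|_2\le C$ by (\ref{en}).

Let $N=1+|\chi_1U_r|_2$. The inequality $|g|_\infty^2\le C|g|_2(|g|_2+|g_r|_2)$ gives
\begin{equation}\label{ag}
|\chi_1U|_\infty^2\le CN .
\end{equation}
Apply (\ref{E0}) with $V=U$, $Z=G$ and $\chi=\chi_1$. By (\ref{Gb}), Young's inequality and (\ref{ag}),
$$
E_0'+c|\chi_1U_r|_2^2\le C+C\int\chi_1^2|U|^4dr\le C+C|\chi_1U|_\infty^2\le CN .
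$$
Since $E_0\le C$, this proves $\int_0^{T'}N^2dt\le C$.

Next apply (\ref{E1}) with $\chi=\chi_2$. By (\ref{Gb}),
$$
E_1'+c|\chi_2U_{rr}|_2^2\le CN^2+C\int\chi_2^2\big(|U|^2|U_r|^2+|U|^6+|U_r|^3\big)dr .
$$
On the support of $\chi_2$ we have $|U|^2\le CN$, by (\ref{ag}). So the first two terms in the integral contribute at most $CNE_1+CN^2$. For the third, and any $\varepsilon>0$,
\begin{align*}
\int\chi_2^2|U_r|^3dr&\le C|\chi_2U_r|_\infty E_1^{1/2}N\le CE_1^{3/4}N\big(|\chi_2U_{rr}|_2+N\big)^{1/2}\\
&\le\varepsilon\big(|\chi_2U_{rr}|_2^2+N^2\big)+C_\varepsilon N^{4/3}E_1 .
\end{align*}
Therefore
$$
E_1'+c|\chi_2U_{rr}|_2^2\le CN^2(1+E_1).
$$
In Case I, Gronwall's inequality gives the bounds without time weights. In both cases, multiplying by $t$ and using $E_1\le CN^2$ gives the bounds with time weights. The estimate of $U_t$ follows from (\ref{sys}) and the above bound of $|\chi_2G|_2^2$ by $CN^2(1+E_1)$. \qed

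\end{document}
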